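\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MST}{\operatorname{\mathbf{MST}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A Simple Massively Parallel Algorithm for\\ High-Dimensional Euclidean Minimum Spanning Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of approximating the Euclidean minimum spanning tree (MST) of $n$ points in $\R^d$ in the Massively Parallel Computation (MPC) model, with $O((nd)^\eps)$ space per machine and $O(nd+n^{1+\eps})$ space in total. Jayaram, Mirrokni, Narayanan, and Zhong [SODA '24] obtained a constant approximation in $O(\log\log n\cdot\log\log\log n)$ rounds. Oh and Shin (2026) recently obtained an $O(1/\eps^4)$ approximation in a constant number of rounds.

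We give a short proof of both results, with a constant number of rounds and approximation $O(1/\eps^3)$. Once the points have been hashed, our algorithm is deterministic. The main idea is to follow Kruskal's algorithm on a sparse graph for as long as a component is a clique, and then to take a single Bor\r{u}vka step. Each tree of the resulting forest contains exactly one edge that was chosen twice. This edge provides both a leader for the tree and a proof that the tree is heavy enough to pay for its next connection.
\end{abstract}

\section{Introduction}

Given a set $X\subset\R^d$ of $n$ points, the Euclidean minimum spanning tree (MST) problem asks for the shortest tree on $X$. The MST encodes the single-linkage clustering of $X$, so one would like to compute it for high-dimensional data sets that are far too large for one machine. The usual setting for such tasks is the \emph{Massively Parallel Computation (MPC)} model~\cite{KSV10}, where the main cost is the number of communication rounds.

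In constant dimension, a $(1+\eps)$ approximation can be found in $O(1)$ rounds~\cite{ANOY14}. In high dimension, the first algorithms lost a logarithmic factor in one of two places. Running a graph algorithm on a Euclidean spanner~\cite{HIS13} takes $O(\log n)$ rounds, while tree embeddings take $O(1)$ rounds but give an $\tilde O(\log n)$ approximation~\cite{CJLW22}. The main theorem of Jayaram, Mirrokni, Narayanan, and Zhong~\cite[Theorem~1]{JMNZ24} gives a constant approximation in $O(\log\log n\cdot\log\log\log n)$ rounds. Their proof builds approximate connected components at every distance scale, and much of it is spent keeping the scales consistent.

Recently, Oh and Shin~\cite[Theorem~1.2]{OS26} reached a constant number of rounds by a different route. They grow a forest by truncated runs of Prim's algorithm, orient it, and cut it at random so that every point can find its root. They then sample trees, and attach the others to the sampled ones by approximate nearest neighbor search. The cutting and the sampling each require a probabilistic analysis. This leads to the following question:

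\begin{quote}\centering\itshape
Is there a short and elementary proof that a constant-approximate Euclidean MST can be found in few MPC rounds?
\end{quote}

We give such a proof.

\begin{theorem}\label{thm:main}
Fix $\eps\in(0,1)$. There is an $O(1)$-round MPC algorithm that, given a set $X\subset\R^d$ of $n$ points, outputs an $O(1/\eps^3)$-approximate MST of $X$ with probability at least $0.99$. It uses $O((nd)^\eps)$ space per machine and $O(nd+n^{1+\eps})$ total space.
\end{theorem}

Theorem~\ref{thm:main} contains the main theorem of~\cite{JMNZ24}. As in~\cite{OS26}, the failure probability is in fact $n^{-\Omega(1)}$, and we use $O(1/\eps^2)$ rounds after the initial dimension reduction. The approximation in~\cite{OS26} is $O(1/\eps^4)$. Apart from textbook facts, our proof uses two outside results, namely parallel sorting and dimension reduction. We do not treat the traveling salesman results of these two papers, or the non-Euclidean results of~\cite{OS26}.

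\subsection{Preliminaries}

\textbf{MPC Model.} The $nd$ input words are spread over machines with $s$ words of memory each. In a round, each machine computes locally and then sends and receives at most $s$ words. The total space is $s$ times the number of machines, and the output may be left distributed. As in~\cite{JMNZ24}, a real number, such as a coordinate or a random shift, occupies one word.

\textbf{Basic Notation.} The points are numbered $x_1,\dots,x_n$, and $n$ is sufficiently large in terms of $\eps$.\footnote{For bounded $n$, sort the input by coordinate, sum the $O(1)$ squared distances along a tree of machines, and return an exact MST.} We write $\MST(X)$ for the weight of a Euclidean MST. For a metric $\mu$ on $X$, we write $\mu(F)$ for the total length of an edge set $F$, and $\MST_\mu(Y)$ for the MST weight of $Y\subseteq X$. Doubling a tree and shortcutting its Euler tour shows that
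\begin{equation}\label{eq:subset}
\MST_\mu(Y)\le 2\MST_\mu(X)\qquad\text{for every nonempty }Y\subseteq X.
\end{equation}
For a tree $T$, we let $T[K]$ be the set of its edges with both ends in $K$. An edge \emph{leaves} $K$ if exactly one of its ends is in $K$.

\subsection{Technical Overview}

\paragraph{Shrinking the Point Set.}
Our outer loop is the one used by Oh and Shin~\cite{OS26}. A phase takes a set $Y\subseteq X$, builds a forest on $Y$ of weight $O(\MST(Y))$ with only $|Y|/n^{\Omega(\eps)}$ trees, and keeps one point of each tree. There are $O(1/\eps)$ phases, and by~\eqref{eq:subset} each costs $O(\MST(X))$. Also as in~\cite{OS26}, a phase first finds edges of a minimum spanning tree locally, and then merges the resulting trees at a cost charged to their weight. The simplification lies in how these two steps are done.

\paragraph{Challenge: Long Trees.}
Locally chosen edges may form very long trees, and labeling the components of an arbitrary forest is conjectured to take $\Omega(\log n)$ rounds. This is why~\cite{OS26} cut their forest. However, the outer loop does not need labels. It only needs \emph{one} point of each tree to know that it is the leader.

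\paragraph{The Solution: Stop Kruskal at Cliques.}
Locality-sensitive hashing provides buckets such that any two points share a bucket whose diameter is comparable to their distance. We put a clique on each bucket with few points and a path on each of the remaining, \emph{heavy}, buckets. This gives a low-degree graph $G$. Among all components formed by Kruskal's algorithm on $G$, consider the maximal ones that are cliques. Each lies in the neighborhood of any of its points, so it can be found locally. Let each of them pick its lightest leaving edge. In every resulting tree, exactly two cliques pick the same edge, and we choose the leader there.

By maximality, the union of these two cliques contains two non-adjacent points. Every bucket shared by these points is heavy. Hence the tree touches a heavy bucket whose diameter is at most a constant times the weight of the tree, and it can afford an edge inside that bucket. Since there are few heavy buckets, joining the leaders that choose the same bucket leaves few trees. No cutting, sampling, or nearest neighbor search is needed.

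\subsection{Other Related Work}

For general metrics given as a distance matrix, Azarmehr et al.~\cite{ABJ25} compute a $(1+\eta)$-approximate MST in $O(\log(1/\eta)+\log\log n)$ rounds, and~\cite{OS26} remove the $\log\log n$ term. Both use $\tilde O(n^2)$ total space. Recursion on representatives via~\eqref{eq:subset} is also used in~\cite{GSS26}, in a comparison model.

Several of our ingredients are classical. The hash functions are those of Datar et al.~\cite{DIIM04}, and hash buckets were used to build spanning trees and spanners in~\cite{HIM12,HIS13}. Expressing MST weight through component counts follows~\cite{CRT05}. The twice-chosen edge of a Bor\r{u}vka step is the ``core'' edge of Gallager, Humblet, and Spira~\cite{GHS83}. Our forest resembles that of Imieli\'nska, Kalantari, and Khachiyan~\cite{IKK93}, who add a Kruskal edge only if one of its two components is still small. Our contribution is to replace ``small'' by ``a clique of the bucket graph'', so that one condition yields locality, the leaders, and the cost of merging.

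\section{Description of the Algorithm in the Offline Setting}\label{sec:alg}

We first describe the algorithm without reference to machines, leaving the MPC implementation to Section~\ref{sec:mpc}. Set
\[
M=\lceil n^{\eps/6}\rceil,\qquad \delta=\eps/100,\qquad c=2/\delta .
\]
To limit the number of distance scales, let $D=\max_i\|x_i-x_1\|_2$ and define
\[
\mu(x,y)=\max\{\|x-y\|_2,\ D/n\}\qquad\text{for distinct }x,y\in X.
\]
This is a metric with nonzero values in $[D/n,2D]$, and it dominates the Euclidean metric. Since $D\le\MST(X)$,
\begin{equation}\label{eq:mu}
\MST_\mu(X)\le\MST(X)+D\le2\MST(X).
\end{equation}
From now on, lengths are measured in $\mu$. Edges are ordered by length, with ties broken by the numbers of their endpoints.

\paragraph{Buckets.}
The \emph{scales} are the numbers $t=2^iD/(\delta n)$ for $i=0,1,\dots,\lceil\log_2 2n\rceil$. A hash function of scale $t$ has the form
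\[
x\mapsto\big\lfloor(\langle g,x\rangle+a)/t\big\rfloor ,
\]
where $g$ is a standard Gaussian vector and $a$ is independent and uniform in $[0,t)$. A \emph{table} of scale $t$ consists of $m=\lceil4\log_2n\rceil$ independent such functions. It partitions $X$ into \emph{buckets of scale $t$}, two points sharing a bucket if all $m$ functions agree on them. We draw $\lceil3n^{10\delta}\ln n\rceil$ independent tables for each scale. There are $O(n^{\eps/10}\log^2n)\le M$ tables in all, so every point lies in at most $M$ buckets. The buckets are drawn once and used in all phases.

\paragraph{Blocks.}
The following definition is the core of the algorithm.

\begin{definition}\label{def:block}
Let $G$ be a connected graph on $Y\subseteq X$ that is not complete, and let $T$ be the MST of $G$ built by Kruskal's algorithm. A \emph{cluster} is a set that is a component at some moment of that algorithm. A \emph{block} is a cluster that is a clique of $G$ and is inclusion-maximal among such clusters. For a block $K$, let $e(K)$ be the first edge of $G$ that leaves $K$. Two distinct blocks $K,K'$ are \emph{twins} if $e(K)=e(K')$.
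\end{definition}

Any two clusters are nested or disjoint, and every singleton is both a cluster and a clique. So the blocks partition $Y$. The edge $e(K)$ exists because $G$ is connected and $Y$ is not a clique.

\paragraph{Phases.}
Start with $Y=X$. While $|Y|>M^3$, run Algorithm~\ref{alg:phase} and replace $Y$ by the set $Y'$ that it returns. Finally, output an exact MST of the remaining set $Y$.

\begin{algorithm}[ht]
\caption{$\textsc{Phase}(Y)$. All buckets are restricted to $Y$. A bucket is \emph{heavy} if it has more than $M^2$ points of $Y$, and \emph{light} otherwise. Paths visit their points in order of number.}
\label{alg:phase}
\begin{algorithmic}[1]
\STATE Let $G$ be the union of a clique on each light bucket and a path on each heavy bucket.
\STATE Let $F$ be the union of $T[K]\cup\{e(K)\}$ over all blocks $K$ of $G$.
\STATE For each pair of twins, let $K$ be the twin containing the lower-numbered end of their common edge. Take a heavy bucket $B$ of smallest scale that meets $K$, and a point $z\in B\cap K$. We say that $z$ is a \emph{leader} and that it \emph{chooses} $B$.
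\STATE For each chosen bucket, join the leaders that chose it by a path. Let $P$ be the set of edges of these paths, and $Y'$ the set of their first points.
\STATE Output the edges $F\cup P$ and \textbf{return} $Y'$.
\end{algorithmic}
\end{algorithm}

\section{Analysis of the Offline Algorithm}

\subsection{Properties of the Bucket Graph}

We begin with the standard guarantee of locality-sensitive hashing.

\begin{lemma}\label{lem:hash}
With probability at least $1-1/n$, the following hold for all distinct $x,y\in X$.
\begin{enumerate}
\item[(a)] If $x$ and $y$ share a bucket of scale $t$, then $\mu(x,y)\le t$.
\item[(b)] The points $x$ and $y$ share a bucket of scale at most $c\,\mu(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $g$, a hash function of scale $t$ separates $x$ and $y$ with probability $\min\{1,|\langle g,x-y\rangle|/t\}$. So it separates them with probability
\[
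p=\E\min\{1,\ |Z|\cdot\|x-y\|_2/t\},\qquad Z\sim N(0,1).
\]
Suppose $\mu(x,y)>t$. Since $t\ge D/n$, we have $\|x-y\|_2>t$, and thus $p\ge\E\min\{1,|Z|\}=0.63\ldots>1/2$. A table of scale $t$ then puts $x,y$ together with probability at most $2^{-m}\le n^{-4}$. There are at most $M\le n$ tables and $n^2/2$ pairs, so (a) fails with probability at most $1/(2n)$.

For (b), take a scale $t$ with $\mu(x,y)\le\delta t\le2\mu(x,y)$, so that $t\le c\,\mu(x,y)$. Now $p\le\delta\,\E|Z|\le\delta$. A table of scale $t$ puts $x,y$ together with probability at least $(1-\delta)^m\ge4^{-\delta m}\ge n^{-10\delta}$. The probability that no table of this scale does so is at most $n^{-3}$. Hence (b) also fails with probability at most $1/(2n)$.
\end{proof}

From now on we assume (a) and (b), and the analysis is deterministic. Fix a phase, so that $|Y|>M^3$. The next lemma shows in particular that Definition~\ref{def:block} applies to the graph of Step~1.

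\begin{lemma}\label{lem:graph}
The graph $G$ is connected, has all degrees less than $M^3$, and is not complete. Its minimum spanning tree $T$ satisfies $\mu(T)\le c\MST_\mu(Y)$.
\end{lemma}

\begin{proof}
Each of the at most $M$ buckets of a point gives it fewer than $M^2$ neighbors. So all degrees are less than $M^3\le|Y|-1$, and $G$ is not complete.

Any distinct $x,y\in Y$ are joined by a path of $G$ inside the bucket given by (b). By (a), all edges of this path have length at most $c\,\mu(x,y)$. Thus $G$ is connected. Moreover, for every $r>0$, the edges of $G$ of length at most $cr$ form no more components on $Y$ than the pairs at distance at most $r$ do.

In any connected graph, the number of MST edges longer than $r$ is one less than the number of components formed by the edges of length at most $r$. So if $T^*$ is an MST of $(Y,\mu)$, then
\[
\mu(T)=c\int_0^\infty|\{e\in T:\mu(e)>cr\}|\,dr\le c\int_0^\infty|\{e\in T^*:\mu(e)>r\}|\,dr=c\,\mu(T^*).\qedhere
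\]
\end{proof}

\subsection{Properties of Blocks}

\begin{lemma}\label{lem:twins}
We have $F\subseteq T$, and every tree of the forest $(Y,F)$ contains exactly one pair of twins. If $K,K'$ are twins, then some $x\in K$ and $y\in K'$ are not adjacent in $G$.
\end{lemma}

\begin{proof}
A block $K$ is a component at some moment of Kruskal's algorithm, so $T[K]$ is a spanning tree of $K$. At that moment no edge leaving $K$ has been scanned. Hence $K$ remains a component until $e(K)$ is scanned, and $e(K)$ is then accepted. This proves $F\subseteq T$.

A tree of $F$ is a union of blocks, say $b$ of them, each inducing a subtree. So exactly $b-1$ of its edges join different blocks. By the definition of $F$, the map $K\mapsto e(K)$ sends the $b$ blocks \emph{onto} these $b-1$ edges. Therefore exactly one pair of these blocks has the same image.

Finally, twins $K,K'$ are both components when their common edge is scanned, so $K\cup K'$ is a cluster. By the maximality of $K$, it is not a clique. Since $K$ and $K'$ are cliques, a non-adjacent pair has one point in each.
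\end{proof}

The algorithm never computes all of $T$. The next lemma shows that the part it needs is local.

\begin{lemma}\label{lem:local}
Let $K$ be the block containing $v\in Y$. Then $K$, $T[K]$, and $e(K)$ can be computed from the edges of $G$ incident to $v$ or to a neighbor of $v$, together with their lengths.
\end{lemma}

\begin{proof}
The clusters are the components formed by prefixes of the edge order. So a nonempty set $S$ is a cluster if and only if it is connected by those of its internal edges that precede all edges leaving $S$. This condition involves only edges with an end in $S$, and for a clique $S\ni v$ all such edges are given. We may therefore run Kruskal's algorithm on the given edges alone, and $K$ is the last component containing $v$ that is a clique. Up to that moment no edge leaving $K$ has been scanned, so the edges accepted inside $K$ are those of $T[K]$. The edge $e(K)$ is the first given edge that leaves $K$.
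\end{proof}

\subsection{Cost of the Phases}

\begin{lemma}\label{lem:phase}
Step~3 is well defined, and $(Y,F\cup P)$ is a forest with exactly one point of $Y'$ in each tree. Moreover,
\[
|Y'|\le|Y|/M\qquad\text{and}\qquad\mu(F\cup P)\le c(c+1)\MST_\mu(Y).
\]
\end{lemma}

\begin{proof}
Let $C$ be a tree of $F$, let $K,K'$ be its twins, and let $x\in K$ and $y\in K'$ be non-adjacent (Lemma~\ref{lem:twins}). By (b) and the triangle inequality, $x$ and $y$ share a bucket of scale at most $c\,\mu(x,y)\le c\,\mu(C)$. This bucket is heavy, because light buckets are cliques, and it meets both twins. So Step~3 gives $C$ exactly one leader, which chooses a bucket of scale at most $c\,\mu(C)$.

Step~4 groups the trees of $F$ by the bucket their leader chose, and links each group into a single tree with one point of $Y'$. Each point lies in at most $M$ buckets, so there are at most $M|Y|/M^2$ heavy buckets. Hence $|Y'|\le|Y|/M$.

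Charge each edge of $P$ to the tree of $F$ whose leader is its later endpoint. A tree $C$ is charged at most once, and by (a) the charge is at most $c\,\mu(C)$. Thus $\mu(P)\le c\,\mu(F)$. Finally, $\mu(F)\le\mu(T)\le c\MST_\mu(Y)$ by Lemmas~\ref{lem:graph} and~\ref{lem:twins}.
\end{proof}

\begin{corollary}\label{cor:total}
The algorithm runs at most $6/\eps$ phases, and it outputs a spanning tree of $X$ of Euclidean weight $O(1/\eps^3)\cdot\MST(X)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:phase}, there are at most $\log_Mn\le6/\eps$ phases. Each outputs $|Y|-|Y'|$ edges, which connect every point of $Y$ to $Y'$. Together with the MST of the last set, these are $n-1$ edges that connect $X$, so they form a spanning tree. By Lemma~\ref{lem:phase}, \eqref{eq:subset}, and~\eqref{eq:mu}, its length is at most
\[
\Big(\frac6\eps\,c(c+1)+1\Big)\cdot4\MST(X)=O(1/\eps^3)\cdot\MST(X),
\]
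and its Euclidean weight is no larger.
\end{proof}

\section{The Algorithm in the MPC Model}\label{sec:mpc}

\subsection{Existing Primitives}

\begin{theorem}[Sorting~\cite{Goo99}]\label{thm:sort}
Suppose each of $n$ machines holds $h\ge2$ records. The records can be sorted in $O(\log(nh)/\log h)$ rounds, so that machine $i$ ends with the $i$-th group of $h$ consecutive records. Each machine stores, sends, and receives $O(h)$ records per round.
\end{theorem}

\begin{theorem}[{Dimension reduction~\cite[Theorem~3]{AAH23}}]\label{thm:jl}
For each fixed $\eps\in(0,1)$, there is an $O(1)$-round MPC algorithm that maps $n$ points of $\R^d$ into $\R^{O(\log n)}$ and, with probability $1-n^{-\Omega(1)}$, preserves all their distances up to a factor of $2$. It uses $O((nd)^\eps)$ space per machine and $O(nd+n\log^3n)$ total space.
\end{theorem}

\subsection{Implementation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
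We apply Theorem~\ref{thm:jl} and run the algorithm of Section~\ref{sec:alg} on the images. By Lemma~\ref{lem:hash} and Corollary~\ref{cor:total}, the result is an $O(1/\eps^3)$-approximate MST of the input with probability $1-n^{-\Omega(1)}\ge0.99$. (If a failed random choice makes some step undefined, we abort.) It remains to implement the algorithm.

We give each point its own virtual machine with $O(M^6)=O(n^\eps)$ words. A physical machine simulates $\lfloor d^\eps\rfloor$ of these, which respects both space bounds. We arrange the virtual machines in a tree of fan-out $M$ and depth $O(1/\eps)$, used for broadcasts, sums, and maxima. We always sort with $h=M$, padding with dummy records, so a sort takes $O(1/\eps)$ rounds.

\paragraph{Buckets.}
Broadcast $x_1$ and compute $D$. Then broadcast $D$ and the hash functions, which occupy $O(M\log^2n)$ words. Each point computes the names of its buckets. A name consists of a table number and $m$ hash values, so it has $O(\log n)$ words.

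\paragraph{Step 1.}
Each $x\in Y$ creates a record (bucket name, number of $x$, coordinates of $x$) for each of its buckets, and we sort the records. Each machine then copies its records to the $M$ machines before it and the $M$ machines after it. The holder of a record now sees the $M^2$ records on either side. This window contains the record's whole bucket if the bucket is light, and more than $M^2$ of its points otherwise. In both cases the holder can list the edges that the bucket contributes at $x$, and it sends them to $x$ with their lengths. It also tells $x$ whether the bucket is heavy. Each machine handles $O(M^3)$ words.

\paragraph{Steps 2 and 3.}
Each point sends its neighbors the list of its incident edges with their lengths, and the name of a smallest-scale heavy bucket containing it, if there is one. By the degree bound of Lemma~\ref{lem:graph}, each machine sends and receives $O(M^6)$ words. By Lemma~\ref{lem:local}, each point now knows its block $K$, along with $T[K]$ and $e(K)$.

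The end $u\in K$ of $e(K)$ acts for the block. It asks the other end of $e(K)$ whether their blocks are twins. It outputs $T[K]$, and it outputs $e(K)$ unless the blocks are twins and $u$ is the higher-numbered end. If they are twins and $u$ is the lower-numbered end, then $u$ picks the leader and its bucket. It can do so because $K$ is a clique, so $u$ has heard from all other points of $K$.

\paragraph{Step 4.}
Sort the records (chosen bucket, leader) and compare each with its predecessor. If the two buckets agree, output the edge between the two leaders. If they differ, or if there is no predecessor, tell the leader that it belongs to $Y'$.

\paragraph{Putting It Together.}
Before each phase we count $|Y|$. Once $|Y|\le M^3$, we gather its $O(M^3\log n)$ coordinates on one machine and finish there. A phase consists of one count, two sorts, and $O(1)$ further rounds, and there are at most $6/\eps$ phases. So the algorithm takes $O(1/\eps^2)$ rounds after the dimension reduction.
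\end{proof}

\begin{thebibliography}{JMNZ24}

\bibitem[AAH+23]{AAH23}
A.~Ahanchi, A.~Andoni, M.~Hajiaghayi, M.~Knittel, and P.~Zhong.
\newblock Massively parallel tree embeddings for high dimensional spaces.
\newblock In \emph{SPAA}, pages 77--88, 2023.

\bibitem[ABJ+25]{ABJ25}
A.~Azarmehr, S.~Behnezhad, R.~Jayaram, J.~{\L}\k{a}cki, V.~Mirrokni, and P.~Zhong.
\newblock Massively parallel minimum spanning tree in general metric spaces.
\newblock In \emph{SODA}, 2025. arXiv:2408.06455.

\bibitem[ANOY14]{ANOY14}
A.~Andoni, A.~Nikolov, K.~Onak, and G.~Yaroslavtsev.
\newblock Parallel algorithms for geometric graph problems.
\newblock In \emph{STOC}, pages 574--583, 2014.

\bibitem[CJLW22]{CJLW22}
X.~Chen, R.~Jayaram, A.~Levi, and E.~Waingarten.
\newblock New streaming algorithms for high dimensional EMD and MST.
\newblock In \emph{STOC}, pages 222--233, 2022.

\bibitem[CRT05]{CRT05}
B.~Chazelle, R.~Rubinfeld, and L.~Trevisan.
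\newblock Approximating the minimum spanning tree weight in sublinear time.
\newblock \emph{SIAM Journal on Computing}, 34(6):1370--1379, 2005.

\bibitem[DIIM04]{DIIM04}
M.~Datar, N.~Immorlica, P.~Indyk, and V.~Mirrokni.
\newblock Locality-sensitive hashing scheme based on $p$-stable distributions.
\newblock In \emph{SoCG}, pages 253--262, 2004.

\bibitem[GHS83]{GHS83}
R.~G. Gallager, P.~A. Humblet, and P.~M. Spira.
\newblock A distributed algorithm for minimum-weight spanning trees.
\newblock \emph{ACM Transactions on Programming Languages and Systems}, 5(1):66--77, 1983.

\bibitem[Goo99]{Goo99}
M.~T. Goodrich.
\newblock Communication-efficient parallel sorting.
\newblock \emph{SIAM Journal on Computing}, 29(2):416--432, 1999.

\bibitem[GSS26]{GSS26}
K.~Ghassemi, M.~Seddighin, and S.~Seddighin.
\newblock On the metric distortion of the minimum spanning tree problem.
\newblock arXiv:2610.23032, 2026.

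\bibitem[HIM12]{HIM12}
S.~Har-Peled, P.~Indyk, and R.~Motwani.
\newblock Approximate nearest neighbor: Towards removing the curse of dimensionality.
\newblock \emph{Theory of Computing}, 8(1):321--350, 2012.

\bibitem[HIS13]{HIS13}
S.~Har-Peled, P.~Indyk, and A.~Sidiropoulos.
\newblock Euclidean spanners in high dimensions.
\newblock In \emph{SODA}, pages 804--809, 2013.

\bibitem[IKK93]{IKK93}
C.~Imieli\'nska, B.~Kalantari, and L.~Khachiyan.
\newblock A greedy heuristic for a minimum-weight forest problem.
\newblock \emph{Operations Research Letters}, 14(2):65--71, 1993.

\bibitem[JMNZ24]{JMNZ24}
R.~Jayaram, V.~Mirrokni, S.~Narayanan, and P.~Zhong.
\newblock Massively parallel algorithms for high-dimensional Euclidean minimum spanning tree.
\newblock In \emph{SODA}, 2024. arXiv:2308.00503.

\bibitem[KSV10]{KSV10}
H.~Karloff, S.~Suri, and S.~Vassilvitskii.
\newblock A model of computation for MapReduce.
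\newblock In \emph{SODA}, pages 938--948, 2010.

\bibitem[OS26]{OS26}
E.~Oh and H.~Shin.
\newblock Constant-round massively parallel algorithms for approximate MSTs in metric spaces.
\newblock arXiv:2611.06092, 2026.

\end{thebibliography}
\end{document}
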